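\documentclass[aps,prb,amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{The limit to densification of ice without interpenetration --
from very high-density amorphous (VHDA) ice to close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that very high-density amorphous ice (VHDA) is the densest state which a hydrogen-bonded network can reach by rebonding without interpenetration. We treat this limit analytically for all four-coordinated networks, ordered or not, with a hard core $d$, a bond cutoff below $\sqrt2\,d$ and bond angles bounded away from $60^\circ$. We prove that the limit exists. Interpenetrating networks attain close packing, whereas the fraction of molecules that can reach a non-bonded neighbor through at most $k$ bonds is bounded by a constant times $k^3$ times the relative excess volume. The result tolerates defects. If straight angles are also excluded, every close-packed network, of any stacking, has the topology of ice VII, and linked six-membered rings are unavoidable at high density. Explicit networks show that the geometric limit lies well above VHDA. For $d=2.8$~\AA, and angles allowed down to $70^\circ$, it is at least 1.77 g/cm$^3$ and strictly below the close-packed value of 1.93 g/cm$^3$.
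\end{abstract}

\maketitle

\section{Introduction}

Amorphous ice can be compressed by more than one half in density while each molecule keeps four hydrogen bonds. Pressure converts ordinary ice to high-density amorphous ice (HDA) \cite{mishima}, and annealing under pressure produces the very high-density form (VHDA) \cite{loerting}. In crystalline ice, compression eventually leads to the two interpenetrating networks of ice VII. Whether the amorphous solid must follow a similar route has long been debated. Diffraction data were read as a sign of growing interpenetration in Ref.~\cite{klotz}, while Ref.~\cite{finney} proposed that VHDA is the densest packing which avoids it.

The latter view was supported by the simulations of Marto\v{n}\'ak, Donadio and Parrinello \cite{mdp}. They found that the ring statistics stop evolving near 1.39 g/cm$^3$, and that nearly all pairs of molecules closer than 5~\AA\ remain joined by at most four bonds. They therefore identified VHDA with the limit of densification by rebonding without interpenetration. Saitta \emph{et al.} \cite{saitta} found that on further compression the local order tends to fcc/hcp and not to the bcc order of ice VII, which was also taken as evidence against interpenetration.

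Later simulations have examined entanglement in more detail. Interstitial molecules in dense water are four or more bonds away from the central one \cite{foffi}. Linked rings distinguish the high-density from the low-density liquid \cite{neophytou} and HDA from low-density amorphous ice \cite{fosado}, and they leave signatures in ring statistics and scattering \cite{ellary}. Each of these findings concerns a particular potential. To our knowledge, it has not been shown that a limit to densification without interpenetration exists for flexible networks, or that density alone can force rings to link.

Here we prove both statements, with no assumption on the interactions beyond a hard core, and we bracket the limit within 9\%. The main idea is a count of triangles, which turns the absence of $60^\circ$ bond angles into a parity law for closed paths. The paper is organized as follows. Section \ref{model} defines the networks and states the results on sphere packings that we use. Section \ref{results} treats first close packings, then arbitrary configurations, and finally the examples that bound the limit from below. Section \ref{analogy} relates the argument to frustrated magnets, and Sec.~\ref{concl} discusses what follows for real ice.

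\section{Model and technique}
\label{model}

A \emph{network} is a set of points (the oxygen positions) at mutual distances at least $d$, together with a set of straight bonds of length at most $\ell$, where $d\le\ell<\sqrt2\,d$. As in a simulation, it is periodic, with an arbitrary number $N$ of molecules in a cell of volume $V$. Paths are followed in the infinite structure. For $d=2.8$~\AA\ the cutoff $\ell$ may be as large as 3.95~\AA, so all usual hydrogen-bond criteria are covered. In the proofs we set $d=1$.

Fix an angle $\alpha>60^\circ$. A molecule is \emph{defective} if it does not have exactly four bonds, or if two of its bonds make an angle smaller than $\alpha$. With $N_D$ defective molecules per cell and $\rho=N/V$, we define
\begin{equation}
\varepsilon=\frac{\rho_{\rm cp}}{\rho}-1+\frac{N_D}{N},
\qquad \rho_{\rm cp}=\frac{\sqrt2}{d^3}.
\label{eps}
\end{equation}
This is the relative excess volume over close packing plus the fraction of defects.

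Two molecules are \emph{neighbors} if their distance is at most $1.1d$. A \emph{triangle} consists of three mutual neighbors. We use both notions of non-interpenetration found in the literature. A network \emph{passes the path test} of Ref.~\cite{mdp} if any two molecules within 5~\AA\ are joined by at most four bonds. It is \emph{unlinked} if no two disjoint six-membered rings have a nonzero linking number. Forbidding links between longer rings as well, as in Refs.~\cite{neophytou,fosado}, only shrinks this class, so our upper bound applies to that definition too.

A \emph{close packing} is any stacking of triangular layers in which each layer rests in the hollows of the one below. Each site has 12 neighbors at distance $d$, and all other sites are at least $\sqrt2\,d$ away. Each site belongs to 24 triangles and each pair of neighbors to 4. The triangles are the faces of a tiling of space by regular tetrahedra and octahedra.

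We use two published results on packings of spheres of unit diameter. A packing is \emph{saturated} if no sphere can be added to it.

(H1) \emph{The local form of the Kepler theorem} (Ref.~\cite{hales}, Sec.~1, in particular Theorems 1.6 and 1.7). For each center $x$ of a saturated packing, with Voronoi volume $\Omega(x)$, there is a correction $a(x)$ such that
\begin{equation}
e(x)=\Omega(x)+a(x)-1/\sqrt2\ \ge\ 0 .
\label{hales}
\end{equation}
The sum of $a(x)$ over a ball of radius $R\ge1$ is at most a constant times $R^2$. The quantity $e(x)$ is a continuous function on the compact space of ``decomposition stars'', which record the positions of the centers near $x$. It vanishes only if the other centers within distance 1.255 form the fcc or hcp shell of twelve touching spheres.

(H2) A packing in which every sphere has such a shell is a close packing (Ref.~\cite{dsp}, Sec.~1.3).

The proof of (H1) is computer-assisted. Our own arguments require no computation.

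\section{Results and discussion}
\label{results}

\subsection{Networks on a close packing}

The mechanism is easiest to see when the molecules are exactly close packed.

\medskip\noindent\textbf{Proposition 1.} \emph{Let a network occupy a close packing, with four bonds per molecule and no bond angle of $60^\circ$. Then no two non-bonded neighbors are joined by a path of bonds, however long.}

\medskip\noindent\emph{Proof.} Since $\ell<\sqrt2$, all bonds join neighbors. A periodic cell contains $24N/3=8N$ triangles. It also contains $2N$ bonds, each lying in four triangles, so a triangle has on average one bond. No triangle has two, because they would meet at $60^\circ$. Hence every triangle has exactly one bond and two non-bonded sides.

The triangles are the faces of a tiling of space, which is simply connected. Every closed path through neighbors is therefore a sum, modulo 2, of boundaries of triangles. It follows that such a path contains an even number of non-bonded steps. A path of bonds between two non-bonded neighbors would close up with exactly one. $\square$

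\medskip
The molecules thus fall into two classes with no bond between them. Each molecule has its four partners in its own class and its eight other neighbors in the opposite class.

\subsection{Identification with ice VII}

It is known that the double network of ice VII can be deformed toward close packing. Fully bonded fcc solids occur in tetrahedral patchy models \cite{vega,noya}, and a distorted hcp ice has been predicted at very high pressure \cite{benoit}. We now show that there is no other possibility.

\medskip\noindent\textbf{Proposition 2.} \emph{Let every site of a close packing, periodic or not, be bonded to four neighbors, with no angle of $60^\circ$ or $180^\circ$. Then a homeomorphism of space maps the bonds onto those of ice VII. Every stacking carries such a network, and its angles lie between $90^\circ$ and $120^\circ$.}

\medskip\noindent\emph{Proof.} Take the layers horizontal. We use repeatedly that a triangle cannot contain two bonds.

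\emph{One site.} The three upper neighbors touch each other, so at most one bond points up. Likewise at most one points down. Each upper neighbor touches two adjacent in-plane neighbors, and these three pairs partition the six in-plane neighbors. Distinct in-plane bonds lie in distinct pairs, and each forbids the corresponding upward bond. The same holds downward. Three in-plane bonds would leave no fourth bond. There are therefore two, at $120^\circ$, and they determine the upward and the downward bond uniquely.

\emph{One layer.} Choose azimuths so that the in-plane neighbors lie at $30^\circ,90^\circ,\dots,330^\circ$ and a given site $x$ has bonds at $210^\circ$ and $330^\circ$. Call a site with these bonds a $\Lambda$ site, and one with bonds at $30^\circ$ and $150^\circ$ a V site. Let $t$ be the unit vector at $90^\circ$. A \emph{column} is a row of sites parallel to $t$.

The site $x-t$ forms a triangle with each of the two in-plane bonds of $x$. It therefore has no bond at $30^\circ$, $90^\circ$ or $150^\circ$, and must be a $\Lambda$ site. By induction, $x-nt$ is a $\Lambda$ site for all $n\ge0$. Symmetrically, if $u$ is a V site then so is $u+nt$.

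Let $u$ be the partner of $x$ at $330^\circ$. It has a bond at $150^\circ$, so its other in-plane bond is at $30^\circ$ or $270^\circ$. The second choice would put two bonds in the triangle $\{u,\,u-t,\,x-t\}$. So $u$ is a V site. By symmetry, both in-plane partners of any $\Lambda$ site are V sites, and conversely. Since all $u+nt$ with $n\ge 0$ are V sites, their partners $x+nt$ are $\Lambda$ sites. The whole column of $x$ is thus of type $\Lambda$, and the layer consists of alternating $\Lambda$ and V columns.

\emph{Adjacent layers.} A bond between layers has horizontal length $1/\sqrt3$, and its azimuth is a multiple of $60^\circ$. At a $\Lambda$ site it cannot lie $30^\circ$ from $210^\circ$ or $330^\circ$, so it is $60^\circ$ or $120^\circ$. Its component along $t$ is then $+1/2$. At a V site the component is $-1/2$.

The upward bonds of a layer thus use two of the three available directions, and the unused one is perpendicular to $t$. This property identifies $t$ among the three in-plane axes. The same bonds are the downward bonds of the next layer, so all layers have the same axis $t$. The two directions used differ by $t$, so they match the columns of adjacent layers in order.

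\emph{The whole network.} Label the columns by $(i,j)$, with $j$ the layer, so that bonded columns differ by one in exactly one label. Let $y$ be the coordinate along $t$, and put $s=1$ on V columns and $s=-1$ on $\Lambda$ columns. An in-plane bond changes $y$ by $s/2$, and a bond between layers changes it by $-s/2$. The changes seen from the two ends of a bond are opposite, so $s$ alternates with both $i$ and $j$.

Map each site to $(i,j,\sqrt2\,y)$ and extend the map affinely to each slab between adjacent layers. This is a homeomorphism. It takes the sites to a bcc lattice and the bonds to the vectors
\begin{equation}
(\pm1,0,s/\sqrt2),\qquad(0,\pm1,-s/\sqrt2).
\end{equation}
These form regular tetrahedra, and the resulting structure is ice VII.

Conversely, alternating $s$ in this way defines a network on any stacking. The angle between an in-plane bond and a bond between layers is $90^\circ$ or $120^\circ$. The angle between the upward and downward bonds is $109.5^\circ$ at an hcp site and $120^\circ$ at an fcc site. $\square$

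\medskip
The two diamond networks of ice VII are dual to each other \cite{dfoy}. Each six-membered ring of one spans a disk crossed by exactly one bond of the other. The ring therefore has linking number $\pm1$ with every six-membered ring containing that bond. By Proposition 2, the same holds on any close packing.

\subsection{Arbitrary networks at high density}

We now drop every assumption of order.

\medskip\noindent\textbf{Theorem 1.} \emph{(a) There is a constant $C$, depending only on $\ell/d$ and $\alpha$, such that the following holds for every network and every integer $k\ge1$. Apart from a fraction at most}
\begin{equation}
C\,k^3\,\varepsilon ,
\label{main}
\end{equation}
\emph{every molecule has eight non-bonded neighbors, none of which can be reached from it through $k$ bonds or fewer.}

\emph{(b) Fix $\beta<180^\circ$, and count as defective also the molecules with a bond angle above $\beta$. There is a constant $C'$, depending only on $\ell/d$, $\alpha$ and $\beta$, such that all molecules apart from a fraction at most $C'\varepsilon$ lie on a six-membered ring linked with another one.}

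\medskip\noindent\emph{Proof.} Numbers of points and triangles refer to one periodic cell. Constants implied by $O(\cdot)$ depend only on the parameters just named.

\emph{Step 1: saturation.} Add points periodically, without bonds, until the packing is saturated. We call old and new points \emph{centers} and count the new ones as defective. The quantity
\begin{equation}
E=N\varepsilon=(\sqrt2\,V-N)+N_D
\end{equation}
does not change, since each addition raises $N$ and $N_D$ by one. Both terms remain nonnegative by (H1). It suffices to show that the number of exceptional centers is $O(k^3E)$ in (a) and $O(E)$ in (b).

\emph{Step 2: local order.} This step is a routine compactness consequence of (H1) and (H2). Call a center $\eta$-regular if exactly twelve others lie within distance 1.2 and they match an fcc or hcp shell to within $\eta$.

For each $\eta>0$ there is $e_\eta>0$ such that $e(x)\ge e_\eta$ at every center which is not $\eta$-regular. Otherwise the decomposition stars of a sequence of such centers would have a limit point with $e=0$ and a shell that is neither fcc nor hcp. Summing Eq.~(\ref{hales}) over a ball and letting its radius diverge, we find that at most
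\begin{equation}
(V-N/\sqrt2)/e_\eta\le E/(\sqrt2\,e_\eta)
\label{irregular}
\end{equation}
centers per cell fail to be $\eta$-regular.

Fix $r\ge10$. Choose $0<\delta\le0.01$ with $\sqrt2-2\delta>\ell$, so small that moving the sites of a close packing by at most $\delta$ keeps all angles of its triangles below $\alpha$ and keeps its tiling convex and face to face. Call a center $x$ \emph{ordered} if two conditions hold:

(i) there is a close packing such that, within distance $r$ of $x$, every center is within $\delta$ of a site and every site is within $\delta$ of a center;

(ii) no center within distance $r$ of $x$ is defective.

There are $\eta$ and $r_0$ such that (i) holds whenever all centers within $r_0$ of $x$ are $\eta$-regular. If not, take counterexamples with $x$ at the origin, $\eta\to0$ and $r_0\to\infty$. By the hard-core condition, a subsequence converges locally to a packing in which every sphere has an exact fcc or hcp shell. By (H2) this is a close packing, so (i) holds far along the subsequence, a contradiction.

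A ball of fixed radius contains a bounded number of centers. Hence Eq.~(\ref{irregular}) and $N_D\le E$ imply that only $O(E)$ centers are not ordered. Within distance $r-3$ of an ordered center, the neighbor relation is that of a close packing and every bond joins neighbors.

\emph{Step 3: counting triangles.} Let $n_m$ be the number of triangles with $m$ bonds. Let $\tau(x)$ be the number of triangles at $x$. Let $\sigma(x)$ be the number of pairs consisting of a bond at $x$ and a triangle containing that bond. Counting triangles and their bonds gives the exact identity
\begin{equation}
n_0-n_2-2n_3=\sum_x\left[\frac{\tau(x)}{3}-\frac{\sigma(x)}{2}\right].
\label{count}
\end{equation}
At an ordered center the bracket equals $24/3-16/2=0$. Elsewhere it is bounded, because the hard core bounds $\tau$ and $\sigma\le2\tau$. The right side is therefore $O(E)$.

A triangle with an ordered vertex has no defective vertex, and all its angles are below $\alpha$. It cannot contain two bonds. Hence $n_2+n_3=O(E)$, and Eq.~(\ref{count}) gives $n_0=O(E)$.

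Call a center \emph{good} if it is ordered and each of its triangles has exactly one bond. We have shown that only $O(E)$ centers are not good.

\emph{Step 4: parity.} Suppose that all centers within $2k+3$ of $x$ are good. Then $x$ has twelve neighbors, all of them original molecules by (ii), and eight are non-bonded. Suppose one of these eight is reached by at most $k$ bonds. Closing the path gives a loop with exactly one non-bonded step. Since $\ell<3/2$, the loop lies in the ball $B$ of radius $3k/2$ about $x$.

By saturation, every point of $B$ is within distance 1 of a center, and that center is good. Near it, the displaced tetrahedra and octahedra tile space face to face. These local tilings agree where they overlap, because the tiles can be read from the neighbor relation alone. They are the convex hulls of four mutual neighbors, or of six centers whose neighbor graph is that of an octahedron.

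The tiles meeting $B$ therefore form a polyhedral complex that covers $B$. Their diameters are below $3/2$, so all their vertices are good. The loop runs along edges of this complex and contracts inside $B$. It is thus a sum, modulo 2, of boundaries of triangles of the complex. Each of these has two non-bonded sides, so the loop has an even number of non-bonded steps, a contradiction.

A center that is not good lies within $2k+3$ of at most $(4k+7)^3$ centers. There are thus $O(k^3E)$ exceptions, which proves (a).

\emph{Step 5: links.} There is a radius $r_1$ with the following property. If the hypotheses of Proposition 2 hold at all sites within $r_1$ of a given site, then that site lies on one of two linked six-membered rings contained in this ball. To see this, suppose there were counterexamples of arbitrarily large radius. A fixed ball admits only finitely many patterns of sites and bonds, up to rotation. A diagonal subsequence would then give an infinite network contradicting Proposition 2 and the remark after it.

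Now take $r\ge r_1+3$ in Step 2. Reduce $\delta$ so that displaced straight angles exceed $\beta$ and disjoint edges of the tiling cannot meet during the displacement. The bonds near an ordered center, transferred to the close packing, then have no angle of $60^\circ$ or $180^\circ$, and the transfer preserves linking numbers. Every ordered center therefore lies on a linked ring, which proves (b). $\square$

\subsection{Dense networks without interpenetration}

\noindent\textbf{Proposition 3.} \emph{Let $d=2.8$~\AA. (a) For $1/4\le c\le1/3$ there is a four-coordinated network with bonds of length $d$ and smallest angle $\arccos c$ which passes the path test and has}
\begin{equation}
\rho\,d^3=\frac{1}{(1+c)\sqrt{1-2c}} .
\label{example}
\end{equation}
\emph{(b) The bcc lattice with nearest-neighbor distance $d$ carries an unlinked four-coordinated network with bonds of length $d$ and angles of $70.5^\circ$ and $109.5^\circ$ only.}

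\medskip\noindent\emph{Proof.} (a) We shear the familiar brick-wall form of the diamond network. Take unit vectors $e_1,e_2,e_3$ with all mutual scalar products equal to $-c$. Place molecules at $\sum n_ie_i$, with $n\in\mathbb Z^3$. The Gram determinant is $(1+c)^2(1-2c)$, which gives Eq.~(\ref{example}). Assign the bonds
\begin{equation}
\begin{array}{ll}
\pm e_1,\ -e_2,\ +e_3 & \mbox{if $n_1+n_2+n_3$ is even},\\
\pm e_1,\ +e_2,\ -e_3 & \mbox{if $n_1+n_2+n_3$ is odd}.
\end{array}
\label{brick}
\end{equation}
The cosines of the bond angles are $c$, $-c$ and $-1$.

The squared length of a lattice vector is
\begin{equation}
Q_c(n)=(1-3c)\sum_i n_i^2+3c\,Q_{1/3}(n).
\end{equation}
The form $Q_{1/3}$ is that of the bcc lattice, with nonzero values $1,\,4/3,\,8/3,\,11/3,\dots$ Hence $Q_c\ge1$ for $n\ne0$, and the hard core is respected. The first three bcc shells consist of the 26 vectors obtained by permutation and overall change of sign from
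\begin{equation}
\begin{array}{c}
(1,0,0),\quad(1,1,1),\\
(1,1,0),\quad(1,-1,0),\quad(2,1,1).
\end{array}
\label{list}
\end{equation}
Any other nonzero $n$ has $\sum n_i^2\ge3$ and $Q_{1/3}\ge11/3$. Then $Q_c\ge3+2c\ge7/2$, a distance of more than 5.2~\AA. Only the vectors (\ref{list}) need to be tested.

The inversion $n\mapsto(1,0,0)-n$ preserves the network and exchanges even and odd sites, so we may start at an even site. The moves $-e_2$ and $+e_3$ are available at steps 1 and 3, the moves $+e_2$ and $-e_3$ at steps 2 and 4, and $\pm e_1$ at every step. A vector from the first row of (\ref{list}) needs at most one move of each of the first two kinds, and has $\sum|n_i|=1$ or 3. A vector from the second row needs at most two of each kind, and has $\sum|n_i|=2$ or 4. Filling the remaining steps with $\pm e_1$, we reach the former in three steps and the latter in four.

(b) Join each point of $2\mathbb Z^3$ to the points displaced from it by
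\begin{equation}
\begin{array}{ll}
(s,s,s),&(s-2,s,s),\\
(s,s-2,s),&(s,s,s-2).
\end{array}
\end{equation}
At $s=1$ the points form a bcc lattice and the angles are as stated. At $s=1/2$ the four vectors sum to zero and their differences generate $2\mathbb Z^3$. The network is then an affine image of cubic ice, which is unlinked.

No bonds cross as $s$ increases from $1/2$ to 1. Indeed, viewed along $[111]$ the molecules stay on a fixed triangular array of axes. Bonds of the first kind lie on these axes and contain no other molecule, since $s<2$. The other bonds project onto edges of the array, and those above a given edge are parallel translates of each other. Linking numbers are therefore unchanged. Rescaling to bond length $d$ completes the proof. $\square$

\subsection{Location of the limit}

Let $\rho_{\rm path}$ be the supremum of the densities of defect-free networks that pass the path test. Let $\rho_{\rm link}$ be the supremum for unlinked defect-free networks with angles at most $\beta$. Write $\rho_{\rm VII}=3\sqrt3/(4d^3)$ for the density of ideal ice VII with bond length $d$.

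\medskip\noindent\textbf{Theorem 2.} \emph{Let $d=2.8$~\AA, $60^\circ<\alpha\le70.5^\circ$ and $120^\circ\le\beta<180^\circ$. If interpenetration is allowed, the greatest density of a defect-free network is $\rho_{\rm cp}$. Without interpenetration,}
\begin{equation}
\rho_{\rm VII}\le\rho_{\rm path}<\rho_{\rm cp},\qquad
\rho_{\rm VII}\le\rho_{\rm link}<\rho_{\rm cp}.
\label{bracket}
\end{equation}
\emph{The strict upper bounds hold for every $\alpha>60^\circ$.}

\medskip\noindent\emph{Proof.} The first claim follows from (H1) and Proposition 2. In a network passing the path test, every molecule is an exception in Theorem 1(a) with $k=4$. Thus $64C\varepsilon\ge1$, and for $N_D=0$
\begin{equation}
\rho\le\frac{\rho_{\rm cp}}{1+1/(64C)}
\end{equation}
for every $N$. Theorem 1(b) gives likewise $\rho_{\rm link}\le\rho_{\rm cp}/(1+1/C')$. The lower bounds are Proposition 3(a) with $c=1/3$ and Proposition 3(b). $\square$

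\medskip
For water, the two ends of (\ref{bracket}) are 1.77 and 1.93 g/cm$^3$. If $\alpha$ is raised to $75^\circ$, the choice $c=1/4$ still gives $\rho_{\rm path}\ge1.54$ g/cm$^3$. Both lower bounds exceed the value of 1.39 g/cm$^3$ at which the topology was seen to saturate in Ref.~\cite{mdp}.

The threshold of $60^\circ$ in Theorem 1(a) is sharp. Use the bonds (\ref{brick}) with $e_1\cdot e_2=e_2\cdot e_3=-1/2$ and $e_1\cdot e_3=0$. The lattice is then fcc, with neighbors at $\pm e_i$, $\pm(e_1+e_2)$, $\pm(e_2+e_3)$ and $\pm(e_1+e_2+e_3)$. All of them occur in (\ref{list}), so all are reached within four bonds, although $\varepsilon=0$ for $\alpha=60^\circ$.

The power $k^3$ in Eq.~(\ref{main}) is also sharp. In the fcc network of Proposition 2, add one bond between non-bonded neighbors in each cube of side $L$. Then $\varepsilon=O(L^{-3})$. Any two neighbors are joined by $O(L)$ bonds, using the nearest added bond if necessary. For $k$ a suitable multiple of $L$, every molecule is an exception while $k^3\varepsilon$ stays bounded.

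\section{Analogy to frustrated antiferromagnets}
\label{analogy}

If the two classes of Proposition 1 are called spin up and spin down, each triangle has exactly one pair of parallel spins. This is the ground-state condition of the nearest-neighbor Ising antiferromagnet, whose layered ground states on the fcc lattice were described by Danielian \cite{danielian}. The hydrogen bonds are the unsatisfied couplings. In ice the spins are not given in advance. They arise because four bonds per molecule is exactly the largest number that a close packing can hold without a $60^\circ$ angle.

Our parity argument is modeled on the frustrated plaquettes of Toulouse \cite{toulouse} and the odd lines of Rivier \cite{rivier}. Call a triangle odd if it has an odd number of non-bonded sides. Every tile has an even number of odd faces, so the odd triangles can be threaded by lines without ends. A path of bonds can join two non-bonded neighbors only by going around such a line. For a four-coordinated network on a close packing, Eq.~(\ref{count}) gives $n_0=n_2+2n_3$. The number of odd triangles is then exactly $2(n_2+n_3)$, twice the number that contain a $60^\circ$ bond angle.

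\section{Conclusions}
\label{concl}

The limit to densification without interpenetration proposed in Refs.~\cite{finney,mdp} exists for all hard-core networks with short bonds and angles bounded away from $60^\circ$. It is uniform in the system size and does not depend on the potential or the thermal history. A network compressed toward close packing must either keep a finite concentration of defects or become interpenetrating almost everywhere. If nearly straight angles also count as defects, the linked rings seen in simulations \cite{neophytou,fosado} eventually become a geometric necessity.

The geometric limit is not VHDA. A single network can pass the 5~\AA, four-bond test at the density of ice VII. The saturation near 1.39 g/cm$^3$ must therefore come from the energy of bending and of non-bonded contacts, or from kinetics, since connectivity and the hard core do not impose it.

It also follows that fcc/hcp order of the oxygen atoms \cite{saitta} is not in itself evidence against interpenetration. The bcc arrangement can carry a single unlinked network, whereas fcc and hcp arrangements without $60^\circ$ or $180^\circ$ bond angles can carry only the double network of ice VII.

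Several questions remain open. The constants $C$ and $C'$ come from compactness, so we have no numerical value for the gap below $\rho_{\rm cp}$, and it may be small. In particular, we do not show that real VHDA interpenetrates. Our example for the sharpness of $k^3$ uses defects, and a stronger bound may hold without them. Finally, the networks of Proposition 3 are strongly strained and are not proposed as phases of ice. In a narrower range of angles the upper bounds remain valid, but the limit may lie much closer to the density of VHDA.

\end{document}
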